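\documentclass[onecolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Pair production in a magnetic and radiation field\\ to all orders in the photon density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate of pair production by a hard photon is calculated for a uniform magnetic field filled with incoherent radiation that propagates along the field.
The result is a double integral, valid for any field strength, for all Landau levels and to all orders in the density of soft photons. It requires no resonance width.
In a subcritical field, $b=B/B_c\ll1$, the integral is evaluated in two regimes.
Above the threshold, radiation multiplies the averaged rate by an explicit exponential factor.
Near the threshold, cyclotron photons of density $n$ multiply it by $I_0(2\sqrt{n/n_*})$, where $n_*=b^4/(4\pi\alpha\tilde\lambda_c^3)$, and they open multiphoton channels below the threshold.
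The density that doubles the rate is $1.7\times10^4$ times the critical density estimated earlier from the resonant two-photon cross section.
\end{abstract}

\maketitle

\section{Introduction}

Magnetic fields of neutron stars approach, and in magnetars exceed, the critical value $B_c=m^2/e=4.41\times10^{13}$~G~\cite{Harding06}.
Models of their emission require a dense electron--positron plasma, which is usually attributed to the conversion of hard photons in the field~\cite{Sturrock71}.
A magnetosphere also contains soft radiation, which provides a second way to create pairs~\cite{Burns84}.

Two-photon pair production in a magnetic field was calculated away from resonances in Refs.~\cite{Kozlenkov86,Dunaev12}, and for the lowest Landau level in Ref.~\cite{Kostenko18}.
Diachenko, Novak and Kholodov~\cite{Diachenko15} considered the resonant case, in which the hard photon lies just above the one-photon threshold and the soft photon has the cyclotron frequency.
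Using a Breit--Wigner cross section, they estimated that the two-photon process prevails when the soft photon density exceeds
\begin{equation}
\label{old}
 n_{\gamma c}=\frac{2}{9\pi}\frac{\alpha b^4}{\tilde\lambda_c^3},\qquad b=\frac{B}{B_c},\qquad \tilde\lambda_c=\frac1m .
\end{equation}
Low excited levels were treated in Ref.~\cite{Diachenko15b}.
The most complete calculation at present is that of Kiuru \textit{et al.}~\cite{Kiuru26}, who sum over Landau levels and take the widths from the electron self-energy.
All these results are of first order in the photon density.
A critical density, however, is the point at which the first order ceases to be a small correction.

A coherent wave that travels along the magnetic field can be included exactly~\cite{Redmond65}.
Pair production and the polarization operator in this configuration were studied in Refs.~\cite{Oleinik71,Lobanov79}, and master formulas for a general wave profile were given in Ref.~\cite{Schubert23}.
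It is also known that a weak wave or thermal photons can assist tunnelling pair production~\cite{DiPiazza09,Jansen13,Torgrimsson19}, and that the statistics of a laser mode can be included by averaging over its amplitude~\cite{Khalaf23,Ge26}.
We are not aware of an all-order result for incoherent, multimode radiation in a magnetic field.

This paper gives such a result, Eqs.~(\ref{exact})--(\ref{P}).
It describes the total rate at which the hard photon is converted, summed over all Landau levels, spins and numbers of absorbed or emitted soft photons.
From it we derive the laws (\ref{above}) and (\ref{Bessel}) for a subcritical field, and the critical density (\ref{nc}).

We work to lowest order in $\alpha$ at fixed $\alpha n$, so radiative corrections and the Coulomb interaction of the pair are omitted.
We also assume that the soft photons move along the field in the frame where the hard photon moves across it.
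This geometry is natural for a polar cap.
If the hard photon makes a small angle $\psi$ with the field, that frame has the Lorentz factor $1/\sin\psi$.
Aberration then brings a soft photon with a polar angle $\theta\gg\psi$ to an angle of about $\psi\cot(\theta/2)$ from the field line.

\section{One-photon $e^-e^+$ pair production in a radiation field}

We set $\hbar=c=1$, $e^2=4\pi\alpha$ and $\beta=eB=m^2b$.
The field is directed along $z$, and the hard photon has the momentum $\bm k=\omega\bm e_1$.
We denote
\begin{equation}
 \eta=\frac{\omega^2}{2\beta}.
\end{equation}
The radiation depends on $\phi=t-z$; the opposite direction is equivalent by reflection.
Its electric field is expanded in circularly polarized modes,
\begin{equation}
 \frac iB\,(E_1+iE_2)=\sum_{j\ge1}\varepsilon_je^{i\omega_j\phi}.
\end{equation}
The frequencies $\omega_j$ are distinct and nonzero, and their signs label the two helicities.
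Incoherent (chaotic) light is a mixture of coherent states in which the $\varepsilon_j$ are independent complex Gaussian variables~\cite{Glauber63}.
If $n_j$ is the photon density in the mode $j$, then
\begin{equation}
\label{w}
 w_j\equiv\langle|\varepsilon_j|^2\rangle=\frac{4\pi\alpha n_j|\omega_j|}{\beta^2}.
\end{equation}
We take finitely many modes and pass to a continuous spectrum at the end.

It is convenient to use $\phi$ as the time.
The external fields conserve $p^-=E-p_z$.
In the gauge $A^0=A^z$ the Dirac equation reduces exactly to the two-component equation~\cite{Bjorken71}
\begin{equation}
\label{Dirac}
 i\partial_\phi\Psi=\Big[(m-i\bm\sigma\cdot\bm\pi)\frac{1}{2p^-}(m+i\bm\sigma\cdot\bm\pi)-eA^0\Big]\Psi ,
\end{equation}
where $\bm\pi=\bm p+e\bm A$ and the vectors are transverse to $z$.
In the external fields alone, the operator in brackets is $(\bm\pi^2+m^2+\beta\sigma_3)/2p^-$.

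Let the electron and the positron carry $p_e^-=(1-v)\omega/2$ and $p_p^-=(1+v)\omega/2$, with $|v|<1$.
We introduce
\begin{equation}
 \mu=\frac{p_e^-p_p^-}{\omega},\qquad \bm q=\bm r_e-\bm r_p,\qquad
 \bm P=\frac{p_p^-\bm\pi_e-p_e^-\bm\pi_p}{\omega}.
\end{equation}

The hard photon has the potential $\bm A=\bm\epsilon\,e^{-ikx}/\sqrt{2\omega V}$, $A^0=\bm k\cdot\bm A/\omega$.
The choice $\bm\epsilon=\bm e_1$ is gauge equivalent to polarization along the field ($\parallel$, $\xi=1$).
The choice $\bm\epsilon=\bm e_2$ gives the other normal mode ($\perp$, $\xi=-1$).
We linearize Eq.~(\ref{Dirac}) in this potential.
On the negative-energy solution $p^-\to-p_p^-$ and $\bm\pi\to-\bm\pi_p$, and at the vertex $\bm k=\bm\pi_e+\bm\pi_p$.
The vertex is therefore $e/\sqrt{2\omega V}$ times
\begin{multline}
\label{vertex}
 \frac{im\,\bm\sigma\cdot\bm\epsilon+(\bm\sigma\cdot\bm\pi_e)(\bm\sigma\cdot\bm\epsilon)}{2p_e^-}
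 +\frac{im\,\bm\sigma\cdot\bm\epsilon+(\bm\sigma\cdot\bm\epsilon)(\bm\sigma\cdot\bm\pi_p)}{2p_p^-}
 -\frac{\bm k\cdot\bm\epsilon}{\omega}\\
 =\frac1{2\mu}\big[im\,\bm\sigma\cdot\bm\epsilon+v\,\bm\epsilon\cdot\bm P+i\sigma_3(\bm P\times\bm\epsilon)_z\big],
\end{multline}
taken at $\bm q=0$.

The pair is treated as a single system under a random force, as in the theory of multiple scattering~\cite{Zakharov96}.
Since it is neutral, the pseudomomentum $\bm\pi_e+\bm\pi_p-\beta\bm e_z\times\bm q$ is conserved~\cite{Gorkov68}, and the vertex sets it equal to $\bm k$.
A gauge transformation turns the potential of the radiation into a dipole term.
The difference between the Hamiltonians of the pair and the photon is then
\begin{equation}
\label{H}
 \frac{\bm P^2+m^2}{2\mu}+\frac{(\bm k+\beta\bm e_z\times\bm q)^2-\omega^2}{2\omega}+e\bm E\cdot\bm q
 +\frac{\beta\sigma}{2p_e^-}+\frac{\beta\sigma'}{2p_p^-},
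\end{equation}
where $\bm P=\bm p+\frac12v\beta\,\bm e_z\times\bm q$.
Here $\sigma,\sigma'=\pm1$ are the values of $\sigma_3$ for the positive- and negative-energy solutions.

We measure lengths in units of $\sqrt{2/\beta}$ and use the time $\tau=\beta\phi/2\mu$.
Expression (\ref{H}) becomes $h+1/b+[(1+v)\sigma+(1-v)\sigma']/2$, where $h$ describes a driven oscillator,
\begin{gather}
\label{h}
 h=\tfrac12(\bm p^2+\bm q^2)+vL_z-\bm g(\tau)\cdot\bm q,\qquad
 g_1+ig_2=i\sqrt{2\Lambda}\sum_{j\ge0}\varepsilon_je^{i\tilde\nu_j\tau},\\
 \Lambda=\frac\eta2(1-v^2)^2,\qquad \tilde\nu_j=(1-v^2)\nu_j,\qquad \nu_j=\frac{\omega\omega_j}{2\beta}.
\end{gather}
The term $j=0$, with $\varepsilon_0=1$ and $\nu_0=0$, is the Lorentz force of the constant field.
The eigenfrequencies $1\pm v$ are the cyclotron frequencies of the two particles.

Apart from finitely many resonant values of $v$, the oscillator has a quasiperiodic classical trajectory.
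Displacing its eigenstates along this trajectory gives a complete set of solutions,
\begin{equation}
\label{Floquet}
 \psi_l(\bm q,\tau)=e^{-i\mathcal E_l\tau}\sum_{\bm K}\psi_{l\bm K}(\bm q)
 \exp\Big[i\sum_{j\ge1}K_j(\tilde\nu_j\tau+\arg\varepsilon_j)\Big].
\end{equation}
They are entire functions of $\tau$.
The integer $K_j$ is the net number of photons absorbed from the mode $j$, and averaging over the phases removes the interference between different $\bm K$.

The golden rule, with $dp_e^-/2\pi=\omega\,dv/4\pi$, now gives
\begin{equation}
\label{golden}
 W=\frac{\pi\alpha\beta}{2\omega}\int_{-1}^1\frac{dv}{1-v^2}\Big\langle\sum_f|A_f|^2\,\delta(\mathcal E_f+1/b)\Big\rangle .
\end{equation}
According to Eq.~(\ref{vertex}), there are two kinds of channels $f$.
Up to phases, their amplitudes and energies are
\begin{equation}
\label{channels}
\begin{aligned}
 \sigma'=-\sigma:&\quad A_f=\sqrt{2/b}\;\psi_{l\bm K}(0), &\quad \mathcal E_f&=\mathcal E_l-\bm K\cdot\tilde{\bm\nu}+\sigma v,\\
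 \sigma'=\sigma:&\quad A_f=D_\sigma\psi_{l\bm K}(0), &\quad \mathcal E_f&=\mathcal E_l-\bm K\cdot\tilde{\bm\nu}+\sigma .
\end{aligned}
\end{equation}
Here $q=q_1+iq_2$, a bar denotes complex conjugation, and
\begin{equation}
 D_\sigma=(1+\sigma v)\,\partial_{\bar q}-\xi(1-\sigma v)\,\partial_q .
\end{equation}

\section{Multiphoton $e^-e^+$ pair production}

To sum over the channels, we consider the Laplace transform
\begin{equation}
\label{Zdef}
 Z(u,v)=2\pi\Big\langle\sum_f|A_f|^2e^{-u\mathcal E_f}\Big\rangle,\qquad u=2a>0 .
\end{equation}
Its terms are nonnegative, so sums and averages can be interchanged.

By Parseval's identity, the sum of $|\psi_{l\bm K}|^2e^{-u(\mathcal E_l-\bm K\cdot\tilde{\bm\nu})}$ over $\bm K$ equals the phase average of $|\psi_l(\bm q,-ia)|^2$.
The same holds for $D_\sigma\psi_l$.
We thus need
\[
 \mathcal G(\bm q,\bm q')=\sum_l\psi_l(\bm q,-ia)\,\overline{\psi_l(\bm q',-ia)} .
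\]
This series converges by Mehler's formula.
It is the propagator of $h$ continued to the times $\tau=-is$ with $s=\pm a$.

The term $vL_z$ is removed by passing to a rotating frame, where the frequencies of the force are
\begin{equation}
 \lambda_j=\tilde\nu_j-v .
\end{equation}
The standard propagator of a driven oscillator~\cite{Feynman65} then gives
\begin{multline}
\label{prop}
 \mathcal G=\frac1{2\pi\sinh u}\exp\Big\{\Lambda\sum_{j,k\ge0}\bar\varepsilon_jM_{jk}\varepsilon_k
 +i\sqrt{\Lambda/2}\,\big(\bar qX-q\bar Y-q'\bar X+\bar q'Y\big)\\
 -\frac{(|q|^2+|q'|^2)\cosh u-e^{-vu}q\bar q'-e^{vu}\bar qq'}{2\sinh u}\Big\}.
\end{multline}
Here $X=\sum_{j\ge0}x_j\varepsilon_j$, $Y=\sum_{j\ge0}y_j\varepsilon_j$, and
\begin{gather}
\label{xy}
 x_j=e^{va}F(\lambda_j),\qquad y_j=e^{-va}F(-\lambda_j),\qquad
 F(\lambda)=\int_{-a}^ae^{\lambda s}\frac{\sinh(a+s)}{\sinh u}\,ds,\\
\label{M}
 M_{jk}=\int_{-a}^a\!ds\int_{-a}^a\!ds'\,e^{-\lambda_js}G(s,s')e^{\lambda_ks'},\qquad
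 G(s,s')=\frac{\sinh(a-s_>)\sinh(a+s_<)}{\sinh u},
\end{gather}
with $s_>=\max(s,s')$ and $s_<=\min(s,s')$.
The matrix $M_{jk}$ is real and symmetric.
The integrals are elementary:
\begin{gather}
 F(\lambda)=\frac1{\sinh u}\Big[e^a\,\frac{\sinh[(1+\lambda)a]}{1+\lambda}-e^{-a}\,\frac{\sinh[(1-\lambda)a]}{1-\lambda}\Big],\\
\label{Mclosed}
 M_{jk}=\frac1{1-\lambda_j^2}\Big[\frac{2\sinh[(\lambda_k-\lambda_j)a]}{\lambda_k-\lambda_j}-e^{-\lambda_ja}F(\lambda_k)-e^{\lambda_ja}F(-\lambda_k)\Big].
\end{gather}
Equations (\ref{xy}) and (\ref{M}) show that these functions are entire in the $\lambda_j$.
In particular, they are regular at the cyclotron resonances $\lambda_j=\pm1$, and no width has to be introduced.

The derivatives required by Eq.~(\ref{channels}) are, at $\bm q=\bm q'=0$,
\begin{equation}
\label{DD}
 \frac{D_\sigma\bar D'_\sigma\mathcal G}{\mathcal G}
 =\frac{(1+\sigma v)^2e^{vu}+(1-\sigma v)^2e^{-vu}}{2\sinh u}
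 +\frac\Lambda2\big|(1+\sigma v)X+\xi(1-\sigma v)\bar Y\big|^2 .
\end{equation}

The remaining average is Gaussian.
Let $\mathsf M$ be the matrix $M_{jk}$ with $j,k\ge1$, and let $\bm M_0$, $\bm x$, $\bm y$ be the vectors $M_{0j}$, $x_j$, $y_j$ with $j\ge1$.
We put
\begin{equation}
 \mathsf w=\mathrm{diag}(w_j),\qquad \mathsf R=(\mathsf w^{-1}-\Lambda\mathsf M)^{-1}.
\end{equation}
The average converges when $\mathsf w^{-1}-\Lambda\mathsf M$ is positive definite.
This is always true for small $u$, since $\mathsf M\to0$ as $u\to0$.
Completing the square shows that the weight $\mathcal G(0,0)$ gives the vector $\bm\varepsilon$ the mean $\Lambda\mathsf R\bm M_0$ and the covariance $\mathsf R$.
The means of $X$ and $Y$ become
\begin{equation}
 \mathcal X=x_0+\Lambda\,\bm x\cdot\mathsf R\bm M_0,\qquad \mathcal Y=y_0+\Lambda\,\bm y\cdot\mathsf R\bm M_0 ,
\end{equation}
and the mean of $XY$ is $\mathcal X\mathcal Y$, because the fluctuations of $\bm\varepsilon$ have uniform phases.

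Inverting the Laplace transform, we obtain the rate
\begin{equation}
\label{exact}
 W=\frac{\alpha\beta}{4\omega}\int_{-1}^1\frac{dv}{1-v^2}\int_{u'-i\infty}^{u'+i\infty}\frac{du}{2\pi i}\,e^{-u/b}Z(u,v),
\end{equation}
where
\begin{equation}
\label{Z}
 Z=\frac{\mathcal P}{\sinh u}\;
 \frac{\exp\big(\Lambda M_{00}+\Lambda^2\bm M_0\cdot\mathsf R\bm M_0\big)}{\det(1-\Lambda\mathsf w\mathsf M)},
\end{equation}
\begin{multline}
\label{P}
 \mathcal P=\frac4b\cosh vu+\sum_{\sigma=\pm1}e^{-\sigma u}\Big\{\frac{(1+\sigma v)^2e^{vu}+(1-\sigma v)^2e^{-vu}}{2\sinh u}
 +\frac\Lambda2\big[(1+\sigma v)\mathcal X+\xi(1-\sigma v)\mathcal Y\big]^2\\
 +\frac\Lambda2\big[(1+\sigma v)^2\,\bm x\cdot\mathsf R\bm x+(1-\sigma v)^2\,\bm y\cdot\mathsf R\bm y\big]\Big\}.
\end{multline}
Here $u'>0$ is any point at which the average converges, and $Z$ is continued analytically to complex $u$.
The $u$ integral is taken first and is understood as a distribution in $1/b$, like the delta function in Eq.~(\ref{golden}).
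Nothing has been assumed about the size of $b$, $\omega$ or $n_j$.

For a monochromatic line $\mathsf M$ is at most a $2\times2$ matrix, and the integrand is elementary.
For a continuous spectrum $\mathsf M$ becomes an integral operator, and the determinant is a Fredholm determinant.
This limit exists if the spectrum is bounded or decays exponentially.
Indeed, at small $u$ the series in $\Lambda\mathsf w\mathsf M$ converge, and their terms are Riemann sums.
Convergence of Laplace transforms on an interval then implies convergence of the underlying measures.

Two limits serve as checks.
Without radiation the exponent is
\begin{equation}
\label{M00}
 \Lambda M_{00}=\frac\eta2(1-v^2)u-\eta\,\frac{\cosh u-\cosh vu}{\sinh u},
\end{equation}
as in the polarization operator in a magnetic field~\cite{Baier07}.
The leading term of $Z$ at large $u$ gives the known rate for the lowest Landau level, $W_\parallel=4\alpha\beta m^2e^{-\eta}/(\omega^2\sqrt{\omega^2-4m^2})$.

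Next, let $B\to0$ at first order in the density $n$ of one mode $\omega_1>0$, so that $u\sim b$ and $\lambda\equiv\lambda_1\sim1/b$.
The part of $Z$ that contributes to the rate is
\[
 \frac{\Lambda w_1e^{\lambda u}}{\lambda^2u}\Big[\frac4{b\lambda^2u}+(1+v^2)\Big(1-\frac2{\lambda u}+\frac4{\lambda^2u^2}\Big)\Big].
\]
Inversion gives the Breit--Wheeler rate,
\begin{equation}
 \frac{dW}{dv}=\frac{\pi\alpha^2n}{\omega\omega_1}\Big[\frac{1+v^2}{1-v^2}+2\rho(1-\rho)\Big],\qquad
 \rho=\frac{2m^2}{\omega\omega_1(1-v^2)}<1 .
\end{equation}

\section{Pair production in a subcritical field}

We now let $\eta\to\infty$.
The distance from the one-photon threshold is measured by
\begin{equation}
 \Delta=\frac\eta2-\frac1b=\frac{\omega^2-4m^2}{4\beta}.
\end{equation}
Near the threshold $\Delta\approx(\omega-2m)/mb$.

The rate has peaks at the Landau thresholds, so we average it.
We integrate $\omega W/\beta$ over $\Delta$ with a smooth weight $\varphi\ge0$ of compact support, keeping $\eta$, $\nu_j$ and $w_j$ fixed.
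In the $(\omega,B)$ plane this is an average along a short arc of the curve $\omega^2/B=\mathrm{const}$.
All results of this section refer to such averages.

The averaging replaces $e^{-u/b}$ in Eq.~(\ref{exact}) by $e^{-u\eta/2}\hat\varphi(u)$, where $\hat\varphi(u)=\int\varphi(\Delta)e^{u\Delta}d\Delta$.
The explicit factor $1/b$ in Eq.~(\ref{P}) multiplies a nonnegative contribution to the rate.
It can therefore be frozen, with a relative error of the order of the width of $\varphi$ divided by $\eta$.

\subsection{General estimates}

Write $u=u'+iu''$.
In both regimes considered below, $\eta b$ tends to a positive constant and
\begin{equation}
\label{cond}
 c\le u'\le C\ln\eta,\qquad \sum_{j\ge1}w_je^{|\nu_j|u'}\le\frac{C}{\eta^2}.
\end{equation}
The letters $c$ and $C$ stand for positive constants independent of $\eta$ and of the number of modes.

Take the integrals (\ref{xy}) and (\ref{M}) along the straight segment from $-a$ to $a$.
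On this segment $e^{v(s-s')}G(s,s')$ and $e^{\pm v(a-s)}\sinh(a+s)/\sinh u$ are bounded for $|v|\le1$.
Hence
\begin{equation}
\label{bounds}
 |M_{jk}|\le C|u|^2\kappa_j\kappa_k,\qquad |x_j|,\,|y_j|\le C|u|\kappa_j,\qquad \kappa_j=e^{|\tilde\nu_j|u'/2}.
\end{equation}
By Eq.~(\ref{cond}), each power of $\Lambda\mathsf w\mathsf M$ in the expansions of $\mathsf R$ and of $\ln\det(1-\Lambda\mathsf w\mathsf M)$ brings a factor $O(|u|^2/\eta)$.
For $|u|\ll\eta^{1/6}$ we thus have, uniformly in $v$,
\begin{equation}
\label{est}
\begin{gathered}
 \det(1-\Lambda\mathsf w\mathsf M)-1,\quad \Lambda\,\bm x\cdot\mathsf R\bm x,\quad \Lambda\,\bm y\cdot\mathsf R\bm y=O(|u|^2/\eta),\\
 \mathcal X-x_0,\quad\mathcal Y-y_0=O(|u|^3/\eta),\qquad
 \Lambda^2\bm M_0\cdot\mathsf R\bm M_0=J+O(|u|^6/\eta),
\end{gathered}
\end{equation}
where
\begin{equation}
\label{J}
 J(u,v)=\Lambda^2\sum_{j\ge1}w_jM_{0j}^2=O(|u|^4).
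\end{equation}
At $v=0$, Eq.~(\ref{Mclosed}) reduces to
\begin{equation}
\label{M0}
 M_{0j}=\frac2{1-\nu_j^2}\Big(\frac{\sinh\nu_ja}{\nu_j}-\tanh a\cosh\nu_ja\Big),
\end{equation}
which equals $\sinh a-a/\cosh a$ at $|\nu_j|=1$.

Let us show that only $|v|\le\eta^{-1/2+\delta}$ matters, for any small $\delta>0$.
Since the terms of Eq.~(\ref{Zdef}) are nonnegative, the averaged $u$ integral is at most
\begin{equation}
\label{Chernoff}
 Z(u,v)\,\max_\Delta\big(\varphi\,e^{-u/b}\big)
\end{equation}
for every real $u>0$.
The inequality $\cosh vu-1\le v^2(\cosh u-1)$ shows that the exponent (\ref{M00}) lies below its value at $v=0$ by at least $\eta v^2(a-\tanh a)$.
We use Eq.~(\ref{Chernoff}) with $u=u'$ in the region $|v|>\eta^{-1/2+\delta}$, $1-v^2\ge1/\eta b$.
This gives a suppression factor $\exp(-c\eta^{2\delta}+C\ln^4\eta)$, which is smaller than any power of $1/\eta$.

For $1-v^2<1/\eta b$ we use Eq.~(\ref{Chernoff}) with $u=u'[1-\ln(1-v^2)]$ instead.
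Then $(1-v^2)u\le u'$, so $\kappa_j$ and $\Lambda u^2$ do not exceed their values at $(u',0)$.
The exponent $J$ therefore remains $O(u'^4)$, and $\mathcal P/\sinh u$ remains bounded by a power of $\eta$.
The ratio in Eq.~(\ref{M00}) equals $2/\{\coth[(1+v)a]+\coth[(1-v)a]\}$ and increases with $u$.
Hence $\partial_u(\Lambda M_{00}-u/b)\le-1/2b$ in this region.
The shift of $u$ gains a further factor $(1-v^2)^{u'/2b}$, which makes the $v$ integral converge and leaves this region negligible as well.

Finally, Eq.~(\ref{Zdef}) implies $|Z(u,v)|\le Z(u',v)$.
The tails of the $u''$ integral are therefore controlled by $\hat\varphi$, which decreases faster than any power of $u''$.

\subsection{Above the threshold}

Let $r=\omega^2/4m^2>1$ be fixed, so that $\eta=2r/b$, and let $\Delta_0$ be the corresponding value of $\Delta$.
The function $\Lambda M_{00}-u/b$ has a saddle point at $v=0$, $u=u_*=2a_*$, where it equals $-S/b$:
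\begin{equation}
 \tanh a_*=\frac1{\sqrt r},\qquad S=2\sqrt r-(r-1)u_* .
\end{equation}
Its second derivatives are $(r-1)/(b\sqrt r)$ in $u$ and $-\sqrt r\,u_*S/b$ in $v$, and the mixed derivative vanishes.

We allow any spectrum for which $\sum_jw_je^{|\nu_j|u_2}=O(\eta^{-2})$ with some fixed $u_2>u_*$.
We take $u'=u_*$ and $\varphi=e^{-u_*\Delta}\chi[\eta^{-1/4}(\Delta-\Delta_0)]$, where $\chi$ is a fixed smooth bump function.
This weight covers many peaks, while $r$ changes only by $O(\eta^{-3/4})$.

For $|u''|>\eta^{-1/8}$ the function $\hat\varphi$ is smaller than any power of $1/\eta$.
In the remaining region the real part of the exponent falls off as $-c\eta(u''^2+v^2)$.
By Eq.~(\ref{est}), the radiation multiplies the integrand there by $e^{J(u_*,0)}[1+o(1)]$, uniformly.
At the saddle point $\mathcal P\simeq(2/b)[2+(1+\xi)(r+1)/(r-1)]$.
The Gaussian integrations give, for both polarizations,
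\begin{equation}
\label{above}
 W=W^{(0)}e^{J}\,[1+o(1)],\qquad
 J=\frac{16\pi\alpha r^2}{m^4b^4}\int\omega_1\,dn\,
 \bigg[\frac{\nu^{-1}\sinh\nu a_*-r^{-1/2}\cosh\nu a_*}{1-\nu^2}\bigg]^2 .
\end{equation}
Here $dn$ is the density of soft photons with energy $\omega_1$, and $\nu=\sqrt r\,\omega_1/mb$.
The prefactor,
\begin{equation}
 W^{(0)}_\parallel=\frac{\alpha m^2b}{\omega}\sqrt{\frac{r}{(r-1)u_*S}}\;e^{-S/b},\qquad
 W^{(0)}_\perp=\frac{r-1}{2r}W^{(0)}_\parallel ,
\end{equation}
is the one-photon rate of Baier and Katkov, Eq.~(B.5) of Ref.~\cite{Baier07}.
Thus the first-order correction exponentiates.
Its dependence on the soft photon energy is smooth at the cyclotron resonance $\nu=1$.

\subsection{Near the threshold}

We turn to the regime of Ref.~\cite{Diachenko15}, where $\Delta$ is of order unity and the soft photons form a cyclotron line.
We assume $|\nu_j|=1+O(1/\eta)$.
This covers a line at $\omega_1=mb$ of natural width, with any mixture of helicities.
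We keep fixed the parameter
\begin{equation}
\label{zeta}
 \zeta=\frac{\eta^3}{8}\sum_{j\ge1}w_j=\frac{n}{n_*}\,[1+O(b)],\qquad
 n_*=\frac{b^4}{4\pi\alpha\tilde\lambda_c^3},
\end{equation}
where $n=\sum_jn_j$.
Let $\varphi$ be a fixed function and choose $u'=\ln2\eta$.
Then Eq.~(\ref{cond}) holds, and the variable $T=2\eta e^{-u}$ has unit modulus.

It suffices to consider $|u''|\le\eta^\delta$ and $|v|\le\eta^{-1/2+\delta}$.
We write $O_*$ for a quantity of order $\eta^{-1+C\delta}$.
Equation (\ref{M00}) gives
\begin{equation}
 \Lambda M_{00}-\frac{u\eta}2=-\eta-\frac12\eta v^2u+T+O_* .
\end{equation}
Equation (\ref{M0}) gives $M_{0j}=\frac12e^a(1+O_*)$ at $v=0$.
Each derivative with respect to $v$ inserts a factor $O(|u|)$ under the integral (\ref{M}).
By Taylor's formula,
\begin{equation}
 J=\frac\zeta T+vJ_1(u)+O_*,\qquad J_1=O(|u|^5).
\end{equation}

From the explicit form of $F$ and from Eq.~(\ref{est}), both $(1-v)\mathcal X$ and $(1+v)\mathcal Y$ equal $1+O_*$.
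For $\xi=1$, Eq.~(\ref{P}) is dominated by the squared bracket with $\sigma=-1$.
For $\xi=-1$ this bracket is $O_*$, and the first term of Eq.~(\ref{P}) dominates.
Thus $\mathcal P/\sinh u=Q(1+O_*)$, with $Q_\parallel=2\eta$ and $Q_\perp=2T$.

The term $vJ_1$ is odd in $v$ and drops out at this accuracy.
The $v$ integration yields
\begin{equation}
\label{Zint}
 e^{-u\eta/2}\int\frac{Z\,dv}{1-v^2}=Q\,e^{-\eta}\sqrt{\frac{2\pi}{\eta u}}\;e^{T+\zeta/T}\,(1+O_*).
\end{equation}
The last exponential is a generating function of modified Bessel functions,
\begin{equation}
\label{IN}
 e^{T+\zeta/T}=\sum_{N=-\infty}^\infty\mathcal I_N(\zeta)\,T^N,\qquad
 \mathcal I_N(\zeta)=\sum_{j\ge\max(0,-N)}\frac{\zeta^j}{j!\,(N+j)!}=\zeta^{-N/2}I_N(2\sqrt\zeta).
\end{equation}
The series converges absolutely on the contour and can be inverted term by term.
The inverse transform of $u^{-1/2}e^{-Nu}$ is $[\pi(\Delta-N)]^{-1/2}$ for $\Delta>N$ and zero otherwise.

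Let $\varphi$ be supported in $N<\Delta\le N+1-d$, where $N$ is any integer and $d>0$.
Higher terms of the series then do not contribute, and lower ones are smaller by a factor $1/\eta$.
On the contour, $\int|\hat\varphi|\,du''=O(\eta^{N+1-d+\delta})$.
The remainder in Eq.~(\ref{Zint}) therefore has the relative order $\eta^{-d+C\delta}$, with $\delta$ arbitrarily small.
With this accuracy, for fixed $\zeta>0$ and $N<\Delta<N+1$,
\begin{equation}
\label{Bessel}
 W_\parallel=\frac{\alpha m\sqrt b}{2}\,e^{-\eta}\,\frac{(2\eta)^N\,\mathcal I_N(\zeta)}{\sqrt{\Delta-N}},\qquad
 W_\perp=\frac{\alpha m\sqrt b}{2\eta}\,e^{-\eta}\,\frac{(2\eta)^N\,\mathcal I_{N-1}(\zeta)}{\sqrt{\Delta-N}}.
\end{equation}

Let us discuss this result.
At $\zeta=0$ we have $\mathcal I_N=1/N!$, and Eq.~(\ref{Bessel}) reproduces the one-photon rates of Ref.~\cite{Diachenko15} summed over the levels with $l_e+l_p=N$.
For $\zeta>0$ the rate is also nonzero at $N<0$, below the one-photon threshold, where it starts with $\zeta^{|N|}$.
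The $\perp$ mode, which is stable at $0<\Delta<1$ without radiation, converts at a rate proportional to $\sqrt\zeta\,I_1(2\sqrt\zeta)$.
At large $N$ the enhancement $N!\,\mathcal I_N$ approaches $e^{\zeta/N}$.
This matches Eq.~(\ref{above}), where $J\to\zeta/\Delta$ for $\nu=1$ and $r\to1$.

Ordinary perturbation theory shows the origin of the scale $n_*$ and provides another check.
At $v=0$ the oscillator (\ref{h}) is centered at $q_2=\sqrt\eta$.
The amplitude of creating the pair in its $N$th level along $q_2$ is $(-\sqrt{2\eta})^N/\sqrt{N!}$ relative to the ground state.
Absorption of one photon leads to the level $N=1$ through the off-shell levels $N=1$ and $N=2$.
The sum of these two amplitudes is $g_+\eta(\sqrt2-1/\sqrt2)$, where $g_+$ is the absorptive Fourier component of $g_2$ and $\langle|g_+|^2\rangle=\eta\sum_jw_j/4$.
Its mean square is $\zeta$, which is the linear term of $\mathcal I_0$.

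\section{Conclusion}

Equations (\ref{exact})--(\ref{P}) give the pair production rate in a magnetic field with collinear incoherent radiation, to all orders in the photon density.
They contain the one-photon rate, the two-photon rate and all multiphoton contributions, and they hold for subcritical and supercritical fields alike.

They also determine the density at which radiation competes with the one-photon process.
Just above the threshold, $0<\Delta<1$, Eq.~(\ref{Bessel}) gives
\begin{equation}
\label{ratio}
 \frac{W_\parallel(n)}{W_\parallel(0)}\to I_0\big(2\sqrt{n/n_*}\big)
 =1+\frac n{n_*}+\frac14\Big(\frac n{n_*}\Big)^2+\dots\qquad(b\to0).
\end{equation}
The series equals 2 at $n/n_*\approx0.817$.
The radiation therefore produces as many additional pairs as the field alone at the density
\begin{equation}
\label{nc}
 n_c\approx0.817\,n_*\approx0.065\,\frac{b^4}{\alpha\tilde\lambda_c^3}.
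\end{equation}
Well above the threshold the corresponding condition is $J=\ln2$, with $J$ from Eq.~(\ref{above}).

The density (\ref{nc}) has the same power of $b$ as the estimate (\ref{old}), but the opposite power of $\alpha$.
Their ratio is $n_c/n_{\gamma c}\approx0.92/\alpha^2\approx1.7\times10^4$.
At $n=n_{\gamma c}$ the right-hand side of Eq.~(\ref{ratio}) exceeds unity by only $8\alpha^2/9\approx5\times10^{-5}$.
The estimate (\ref{old}) rests on one channel, in which a pair already created on shell absorbs a soft photon.
The rate $W$ includes all channels and counts each converted hard photon once, so it is the quantity that governs plasma generation.

For $b=0.1$, Eq.~(\ref{nc}) gives $n_c\sim10^{28}$~cm$^{-3}$.
This is an order-of-magnitude value, since the formula is asymptotic in $b$.
For comparison, black-body radiation at $10^6$~K has a density of $2\times10^{19}$~cm$^{-3}$.
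A boost that brings its mean photon energy to the cyclotron frequency raises the density to about $4\times10^{21}$~cm$^{-3}$.
Cyclotron photons of such density cannot compete with one-photon conversion once the hard photon is above the threshold.
This conclusion does not concern target photons of much higher energy, which can dominate where the one-photon rate is exponentially small.

The results are limited to radiation along the field, and the laws (\ref{above}) and (\ref{Bessel}) hold for averaged rates.
Oblique radiation, and the fine structure of the peaks caused by radiative widths and by the Coulomb interaction, require a separate calculation.

\end{document}
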